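\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{claim}[theo]{Claim}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}

\begin{document}
\title{A short proof that symplectic involutions of $K3$ surfaces\\
act trivially on $CH_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be a complex projective $K3$ surface. An automorphism of $S$ is called
symplectic if it preserves the holomorphic $2$-form. It follows from Mumford's work
\cite{mumford} that an automorphism acting trivially on $CH_0(S)$ is symplectic, and
Bloch's conjecture predicts the converse. For involutions, Huybrechts and Kemeny
\cite{HK} obtained this converse in one of the three series of families, by
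constructing invariant curves of genus $1$. The general case is a theorem of Voisin
\cite{voisin}, of which we give a short proof here:

\begin{theo}\label{main}
Let $i$ be a symplectic involution of a complex projective $K3$ surface $S$.
Then $i_*z=z$ for every $z\in CH_0(S)$, the Chow group being taken with integral
coefficients.
\end{theo}

Voisin uses the Prym fibration attached to a linear system on $S/i$, together with an
ample union of rational curves on $S$, to show that the antiinvariant part of $CH_0(S)$
is finite dimensional. Its vanishing is then deduced from an extension of a theorem of
Roitman \cite{roitman1}, proved by a monodromy argument, and from Roitman's theorem on
torsion \cite{roitman2}. Lin \cite{lin} gave a second proof. It keeps the Prym fibration,
and concludes with a theorem on the rational connectedness of the images of rational maps
from Hilbert schemes of $K3$ surfaces. Derived categories and the arithmetic of orthogonal
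groups have since given the corresponding statement for the other finite orders
(Huybrechts \cite{huybrechts}), for all symplectic automorphisms in Picard number at
least $3$ (Li, Yu and Zhang \cite{LYZ}), and finally in any Picard number (Chen and Li
\cite{CL}).

The proof below has two steps. By the Riemann--Roch theorem for curves, a general
invariant cycle $\sum_{k=1}^g(s_k+i(s_k))$ moves, for a suitable $g$, in a pencil
containing noninvariant cycles. This gives a subvariety of $S^{2g}$ of dimension $>2g$,
parameterizing cycles whose class is invariant (section \ref{secproof}). A nonvanishing
intersection product then forces this subvariety to meet $\{x\}\times D^{2g-1}$ for every
$x\in S$, where $D$ is a fixed ample curve, and the theorem follows because $q(S)=0$
(section \ref{secfamilies}). We need neither of Roitman's theorems, and we use no Prym
varieties, no monodromy, no rational connectedness and no existence theorem for rational
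curves on $S$.

The \'etale double covers of section \ref{secproof}, and the role of the equality between
the dimension and the genus of a linear system on $S/i$, are taken from Voisin
\cite{voisin}, who was building on \cite{HK}. Our Riemann--Roch count is the counterpart
of her count of the dimension of the Prym variety, and the splitting on which it rests is
classical \cite{mumfordprym}. The idea of intersecting a family of $0$-cycles with a
product of ample curves comes from the theory of Mumford and Roitman (see
\cite[10.1]{voisinbook}), and is applied in \cite{voisinorbits} to $n$-dimensional orbits
for rational equivalence in $S^n$. What we add is the construction of a single family of
dimension $>n$ containing the invariant cycles, and the observation that such a family
already implies the theorem.

\section{Families of $0$-cycles of more than half dimension\label{secfamilies}}

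All varieties are complex, and $A$ denotes an arbitrary abelian group. The following lemma
combines two standard facts, namely that $0$-cycles can be moved into an open set and that
Jacobians are divisible.

\begin{lemm}\label{move}
Let $Y$ be an irreducible projective variety, $U\subset Y$ a dense Zariski open set,
$\phi:CH_0(Y)\rightarrow A$ a homomorphism and $m>0$ an integer. If $m\phi(y)$ is
independent of $y\in U$, then $\phi(y)$ is independent of $y\in Y$.
\end{lemm}
{\bf Proof.} Fix $u\in U$. Given $y\in Y$, choose a smooth connected projective curve $B$,
a morphism $\nu:B\rightarrow Y$ and points $b,\,b'\in B$ over $y,\,u$. As $J(B)$ is
divisible, $b-b'$ is linearly equivalent to $mz$ for some divisor $z$ of degree $0$. We may
move $z$ off the finite set $B\setminus\nu^{-1}(U)$. Then
$\phi(y)-\phi(u)=m\phi(\nu_*z)=0$.
\cqfd

\begin{theo}\label{criterion}
Let $S$ be a smooth connected projective surface with $q(S)=0$, and let
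$\gamma:CH_0(S)\rightarrow A$ be a homomorphism. Suppose that there is a closed irreducible
subvariety $V\subset S^n$ such that
\begin{enumerate}
\item[(i)] ${\rm dim}\,V>n$;
\item[(ii)] $V$ meets $D_1\times\ldots\times D_n$ for all ample curves
$D_1,\ldots,D_n\subset S$;
\item[(iii)] $\gamma(x_1+\ldots+x_n)=0$ for all $(x_1,\ldots,x_n)\in V$.
\end{enumerate}
Then $\gamma(x)$ is independent of $x\in S$.
\end{theo}
{\bf Proof.} Fix a smooth very ample curve $D\subset S$.

\begin{claim}\label{meet}
After a permutation of the factors of $S^n$, the variety $V$ meets $\{x\}\times D^{n-1}$
for every $x\in S$.
\end{claim}
To see this, set $h_l=pr_l^*[D]\in H^2(S^n,\mathbb{Q})$ and
$\alpha=[V]\cdot h_1\cdots h_n$. For general $D_1,\ldots,D_n\in|D|$, the intersection of $V$
with $D_1\times\ldots\times D_n$ is proper, because $|D|$ has no base point. It is nonempty
by (ii). Thus $\alpha$ is the class of a nonzero effective cycle, whose dimension is positive
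by (i). Since $h_1+\ldots+h_n$ is ample, we get $\alpha\cdot(h_1+\ldots+h_n)\neq0$. Hence
$\alpha\cdot h_l\neq0$ for some $l$, say for $l=1$:
$$[V]\cdot h_1^2h_2\cdots h_n\neq0.$$
For every $x\in S$, the class $h_1^2h_2\cdots h_n$ is a multiple of the class of
$\{x\}\times D^{n-1}$. The claim follows.

\medskip

By the claim, $V\cap(S\times D^{n-1})$ contains an irreducible surface $T$ which dominates
$S$ under the first projection. Let $U\subset S$ be a dense open set over which
$T\rightarrow S$ is finite \'etale, of degree $m>0$. For $x\in U$, add up the last $n-1$
coordinates of the $m$ points of $T$ over $x$. This gives a divisor $E_x$ on $D$, of degree
$e=m(n-1)$, and summing (iii) over these $m$ points gives
$$m\gamma(x)+\gamma(E_x)=0.$$
The morphism $U\rightarrow{\rm Pic}^e(D)$, $x\mapsto\mathcal{O}_D(E_x)$, is a rational map
from $S$ to an abelian variety, so it is constant since $q(S)=0$. The $E_x$ are therefore all
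rationally equivalent in $D$, hence in $S$. Thus $m\gamma(x)$ is independent of $x\in U$, and
Lemma \ref{move} finishes the proof.
\cqfd

The variety $V$ that we need is provided by the following statement, whose proof occupies
section \ref{secproof}.

\begin{prop}\label{family}
Let $S$ and $i$ be as in Theorem \ref{main}. For some $g>0$, there is a closed irreducible
subvariety $V\subset S^{2g}$ which strictly contains
$$G:=\{(s_1,i(s_1),\ldots,s_g,i(s_g)),\ s_1,\ldots,s_g\in S\},$$
and such that $\sum_lx_l=\sum_li(x_l)$ in $CH_0(S)$ for all $(x_1,\ldots,x_{2g})\in V$.
\end{prop}
{\bf Proof of Theorem \ref{main}.} Take $A=CH_0(S)$, $\gamma=Id-i_*$ and $n=2g$, and let $V$
be as in Proposition \ref{family}. Condition (iii) of Theorem \ref{criterion} is part of the
proposition, and (i) holds because ${\rm dim}\,G=2g$. Condition (ii) is already satisfied by
$G$: two ample curves always meet, so we can choose $s_k\in D_{2k-1}\cap i(D_{2k})$ for each
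$k$. Hence the class of $x-i(x)$ does not depend on $x\in S$.

This class is zero, because $i$ has a fixed point. Indeed, $i$ acts trivially on
$H^*(S,\mathcal{O}_S)$, so that $\chi(\mathcal{O}_{S/i})=\chi(\mathcal{O}_S)=2$, whereas a free
action would give $\chi(\mathcal{O}_{S/i})=1$.
\cqfd

\begin{rema}{\rm
If one grants, as in \cite{voisin}, the existence of an ample curve on $S$ with rational
components \cite{morimukai}, one can stop at Claim \ref{meet}. Its proof does not use the
smoothness of $D$, so we may take for $D$ a very ample multiple of such a curve. Then
$D\cup i(D)$ is a connected union of rational curves, so $\gamma(y)=0$ for all $y\in D$, and
the claim and (iii) give $\gamma(x)=0$ for all $x\in S$.}
\end{rema}

\section{Proof of Proposition \ref{family}\label{secproof}}

The points of $V$ outside $G$ will come from the following lemma.

\begin{lemm}\label{pencil}
Let $\pi:\widetilde{C}\rightarrow C$ be a connected \'etale double cover of a smooth projective
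curve of genus $g$, with involution $i$. For any $s_1,\ldots,s_g\in\widetilde{C}$, the divisor
$Z=\sum_k(s_k+i(s_k))$ is linearly equivalent to an effective divisor $Z'$ with $i(Z')\neq Z'$.
\end{lemm}
{\bf Proof.} We have $Z=\pi^*E$, where $E=\sum_k\pi(s_k)$ has degree $g$. Write
$\pi_*\mathcal{O}_{\widetilde{C}}=\mathcal{O}_C\oplus\eta$, where $\eta$ is the antiinvariant
part. As $\pi$ is \'etale, the line bundle $\eta$ has degree $0$, and Riemann--Roch gives
$$h^0(C,\eta(E))\geq g+1-g=1.$$
In other words, there is a rational function $f\neq0$ on $\widetilde{C}$ with $f\circ i=-f$ and
$Z+{\rm div}\,f\geq0$. Such a function is not constant. The divisor $Z'=Z+{\rm div}(1+f)$ is
effective, and it differs from $i(Z')=Z+{\rm div}(1-f)$ because $(1+f)/(1-f)$ is not constant.
\cqfd

\noindent
{\bf Proof of Proposition \ref{family}.} We first recall from \cite{voisin} why $g$ general
points of $S$ lie on such a cover, for a suitable $g$. Let $\pi:S\rightarrow\Sigma=S/i$ be the
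quotient map. At a fixed point, the differential of $i$ has order $2$ and determinant $1$, so it
is $-Id$. Hence the branch locus $F\subset\Sigma$ is finite. The $2$-form of $S$ descends to a
trivialization of the canonical bundle of $\Sigma\setminus F$.

Let $L$ be a very ample line bundle on $\Sigma$, let $C\in|L|$ be a smooth curve disjoint from
$F$, and let $g$ be its genus. The \'etale double cover $\pi^{-1}(C)$ of $C$ is an ample curve in
$S$, so it is connected. We have $L_{|C}=K_C$ by adjunction, and
$H^1(\Sigma,\mathcal{O}_\Sigma)\subset H^1(S,\mathcal{O}_S)=0$. Therefore
$$h^0(\Sigma,L)=1+h^0(C,K_C)=g+1.$$
Thus $L$ embeds $\Sigma$ in $\mathbb{P}^g$, and $C$ spans a hyperplane. Let $U\subset S^g$ be the
open set of those $s=(s_1,\ldots,s_g)$ for which the $\pi(s_k)$ span a hyperplane cutting $\Sigma$
along a smooth curve $C_s$ disjoint from $F$. It is nonempty, as one sees by lifting $g$ independent
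points of $C$. For $s\in U$, Lemma \ref{pencil} applies to the curve
$\widetilde{C}_s=\pi^{-1}(C_s)$ and to the divisor $Z_s=\sum_k(s_k+i(s_k))$ on it.

We now let $s$ vary. Shrink $U$ so that $h^0(\widetilde{C}_s,\mathcal{O}(Z_s))$ is constant. The
complete linear systems $|Z_s|$ are then the fibers of a projective bundle $P\rightarrow U$. In
particular $P$ is irreducible. Viewing a divisor on $\widetilde{C}_s$ as a $0$-cycle of $S$, we get a
morphism to the symmetric product
$$\psi:P\rightarrow S^{(2g)}.$$
Every cycle in $\psi(P)$ is rationally equivalent to some $Z_s$, so its class in $CH_0(S)$ is
invariant under $i$.

Let $W$ be the closure of $\psi(P)$ and let $\sigma:S^{2g}\rightarrow S^{(2g)}$ be the quotient map.
The variety $W$ is irreducible, and it contains $\sigma(G)$, in which the $Z_s$ are dense. The
irreducible components of $\sigma^{-1}(W)$ are permuted transitively by the symmetric group, so each
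of them maps onto $W$. Let $V$ be one which contains $G$. All cycles in $\sigma(G)$ are invariant
under $i$, while $W=\sigma(V)$ contains a noninvariant cycle by Lemma \ref{pencil}. Hence $V\neq G$.

Finally, the homomorphism
$$\phi=(Id-i_*)\circ\sum_l pr_{l*}:CH_0(V)\rightarrow CH_0(S)$$
vanishes at every point of $V\cap\sigma^{-1}(\psi(P))$. This set contains a dense open subset of $V$,
since $\psi(P)$ contains a dense open subset of $W$. By Lemma \ref{move} with $m=1$, the homomorphism
$\phi$ vanishes at every point of $V$.
\cqfd

\end{document}
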